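\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Uniform minimality and simple interpolation]{Uniform minimality and simple interpolation in complete Pick spaces and on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
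We show that the Gramian of an $\varepsilon$-strongly separated sequence in a complete Pick space is bounded below by $\varepsilon^4/4$, and that this is optimal up to the factor $4$. The proof is elementary and does not use the Feichtinger conjecture, which answers a question of Chalmoukis, Dayan and Hartz. We then determine how far their characterization of simply interpolating sequences extends among the kernels $(1-\langle z,w\rangle)^{-a}$ on the unit ball of $\mathbb{C}^d$: uniform minimality implies simple interpolation if and only if $a\le1$ or $a\ge d$. We also show that dual bounded sequences for the Hardy space $H^p$ of the ball are interpolating when $1<p<\infty$, which answers a question of Amar for these exponents.
\end{abstract}

\maketitle

\section{Introduction}

By classical theorems of Carleson \cite{Carleson} and of Shapiro and Shields \cite{SS61}, one can interpolate arbitrary data in the Hardy space of the disc as soon as one can interpolate, with a uniform bound, the data supported at a single point. This article concerns the sharp form of this principle and the range of its validity.

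Let $\cH$ be a reproducing kernel Hilbert space on a set $X$ whose kernel $k$ does not vanish on the diagonal. We write
\[
 \kappa_z=\frac{k(\cdot,z)}{k(z,z)^{1/2}},\qquad
 \hat f(z)=\langle f,\kappa_z\rangle=\frac{f(z)}{k(z,z)^{1/2}} .
\]
For a sequence $Z=(z_n)$ in $X$, put
$\varepsilon_n=\dist\big(\kappa_{z_n},\bigvee_{j\ne n}\kappa_{z_j}\big)$. The sequence is called
\begin{itemize}
\item[(SI)] simply interpolating if every element of $\ell^2$ has the form $(\hat f(z_n))_n$ with $f\in\cH$;
\item[(UM)] uniformly minimal if $\inf_n\varepsilon_n\ge\varepsilon$ for some $\varepsilon>0$;
\item[(SS)] strongly separated if there are $\varepsilon>0$ and contractive multipliers $\varphi_n$ with $\varphi_n(z_j)=\varepsilon\delta_{nj}$.
\end{itemize}
To specify the constant, we speak of $\varepsilon$-uniformly minimal and $\varepsilon$-strongly separated sequences. Condition (SI) holds exactly when the lower bound of the Gramian,
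\[
 \gamma(Z)=\inf\Big\{\Big\|\sum_n\alpha_n\kappa_{z_n}\Big\|^2:\ \alpha\text{ finitely supported},\ \sum_n|\alpha_n|^2=1\Big\},
\]
is positive. Thus (SI) $\Rightarrow$ (UM) in every space.

In a normalized complete Pick space, (UM) and (SS) are equivalent, with the same $\varepsilon$. Chalmoukis, Dayan and Hartz \cite{CDH} proved that in these spaces they are also equivalent to (SI). They obtained the estimate $\gamma(Z)\ge c\,\varepsilon^6$ from the solution of the Feichtinger conjecture by Marcus, Spielman and Srivastava \cite{MSS}, and asked whether this tool can be avoided \cite[Question 4.4]{CDH}. (For the characterization of multiplier interpolating sequences in \cite{AHMR}, this had been achieved in \cite{Hartz}.) Our first result has a short linear algebra proof and identifies the correct power of $\varepsilon$.

\begin{theorem}\label{thm:pick}
For every sequence $Z=(z_n)$ in a normalized complete Pick space and every finitely supported $\alpha$,
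\begin{equation}\label{eq:main}
 \Big\|\sum_n\alpha_n\kappa_{z_n}\Big\|^2\ge\frac14\sum_n\varepsilon_n^4|\alpha_n|^2 .
\end{equation}
In particular, $\gamma(Z)\ge\varepsilon^4/4$ if $Z$ is $\varepsilon$-strongly separated. Conversely, for all $0<\varepsilon<1$ and $c>1$, some Drury--Arveson space $H^2_d$ has an $\varepsilon$-strongly separated set $Z$ with $\gamma(Z)<c\,\varepsilon^4$.
\end{theorem}

A second problem raised in \cite[Section 4]{CDH} is to decide in which other spaces (UM) implies (SI). Schuster and Seip showed that it does in the Bergman space of the disc \cite{SS98}, but not in the Paley--Wiener space \cite{SS00}. We solve this problem for the spaces $\cH_a(\B_d)$ on the unit ball with kernels
\[
 k(z,w)=\frac1{(1-\langle z,w\rangle)^a}\qquad(a>0).
\]
These are complete Pick spaces exactly when $a\le1$, and $a=1$ gives $H^2_d$. For $1<a<d$ they are Hardy--Sobolev spaces, $a=d$ gives the Hardy space, and $a>d$ gives the weighted Bergman spaces.

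\begin{theorem}\label{thm:ball}
Let $1\le d\le\infty$ and $0<a<\infty$. Every uniformly minimal sequence for $\cH_a(\B_d)$ is simply interpolating if and only if $a\le1$ or $a\ge d$.
\end{theorem}

For $a\ge d$ we prove more. Let $m$ be normalized surface measure on $\partial\B_d$ if $a=d$, and the probability measure proportional to $(1-|z|^2)^{a-d-1}dv(z)$ on $\B_d$ if $a>d$. Let $X^p\subset L^p(m)$ be the corresponding Hardy or Bergman space, so that $X^2=\cH_a(\B_d)$. Put $\mu_n=(1-|z_n|^2)^a$ and $\mu=\sum_n\mu_n\delta_{z_n}$. The sequence $Z$ is \emph{dual bounded} in $X^p$ if there are $g_n\in X^p$ with $g_n(z_j)=\delta_{nj}$ and $\|g_n\|_p^p\le C\mu_n$. For $p=2$ this is (UM).

\begin{theorem}\label{thm:hardy}
Let $d\le a<\infty$ and $1<p<\infty$. If $Z$ is dual bounded in $X^p$, then $X^p|_Z=L^p(\mu)$.
\end{theorem}

For the Hardy spaces in dimension $d\ge2$, this was posed as an open question by Amar \cite{Amar08,Amar15}. He proved that dual boundedness in $H^p(\B_d)$ implies interpolation in $H^s(\B_d)$ for $1\le s<p$ \cite{Amar08,Amar09}. Our method does not reach the case $p=\infty$ of his question.

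Section \ref{sec:prelim} collects background. Theorem \ref{thm:pick} is proved in Section \ref{sec:pick} and Theorem \ref{thm:hardy} in Section \ref{sec:hardy}. The counterexamples for $1<a<d$ are built in two stages. In Section \ref{sec:measure} we construct dual systems that are controlled both in $\cH_a(\B_2)$ and with respect to a measure on the sphere. In Section \ref{sec:counter} we replace the measure by additional points and complete the proof of Theorem \ref{thm:ball}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Complete Pick spaces and dual systems}
The kernel of a normalized complete Pick space has the form
\begin{equation}\label{eq:cnp}
 k(z,w)=\frac1{1-\langle b(z),b(w)\rangle},
\end{equation}
where $b$ maps $X$ into the open unit ball of a Hilbert space \cite[Theorem 7.31]{AM}. The equivalence of (SI) with $\gamma(Z)>0$, and that of (UM) with (SS) in complete Pick spaces, are standard; see \cite[Propositions 2.4 and 2.7]{CDH}.

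A \emph{dual system} for $Z$ is a family $(g_z)_{z\in Z}$ in $\cH$ with $\hat g_z(w)=\delta_{zw}$ for $z,w\in Z$. The set $Z$ is $\varepsilon$-uniformly minimal if and only if it has a dual system with $\|g_z\|\le1/\varepsilon$.

Approximate dual systems can be corrected as follows. Let $Z$ be finite, let $Tf=\hat f|_Z$, and let $S:\ell^2(Z)\to\cH$ be linear with $\|TS-I\|\le t<1$. Then $g_z=S(TS)^{-1}e_z$ is a dual system, and
\begin{equation}\label{eq:correct}
 \|g_z-Se_z\|\le\frac{t}{1-t}\,\|S\|.
\end{equation}
This estimate is valid for any seminorm on the range of $S$.

\subsection{Spaces on the ball}
We refer to \cite{Rudin,Zhu} for the following facts. The monomials are orthogonal in $\cH_a(\B_d)$, and $\|z^\alpha\|^2=\alpha!\,\Gamma(a)/\Gamma(a+|\alpha|)$. In particular, in two variables $(z,y)$,
\begin{equation}\label{eq:monomials}
 \|z^ny^l\|^2\simeq(n+1)^{1-a-l}\qquad(n\ge0,\ l=0,1).
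\end{equation}
If $\varphi$ is an automorphism of $\B_d$ and $J=\kappa_{\varphi^{-1}(0)}$, then
\begin{equation}\label{eq:unitary}
 Uf=J\cdot(f\circ\varphi)\ \text{ is unitary, and }\ \widehat{Uf}=\frac{J}{|J|}\cdot(\hat f\circ\varphi).
\end{equation}
The function $|1-\langle z,w\rangle|^{1/2}$ satisfies the triangle inequality on $\overline{\B}_d$. We write
\[
 B(z,r)=\{w\in\overline{\B}_d:|1-\langle w,z\rangle|\le r\}.
\]
For $|\zeta|=1$ and $r\le2$, the surface measure of $B(\zeta,r)\cap\partial\B_d$ is comparable to $r^d$.

Let $\cO$ be the space of functions holomorphic near $\overline{\B}_d$. We regard a complex measure $\lambda$ on $\overline{\B}_d$ as a functional on $\cO$. Its total variation is denoted by $\|\lambda\|$, and
\[
 \|\lambda\|_*=\sup\Big\{\Big|\int f\,d\lambda\Big|:f\in\cO,\ \|f\|_{\cH_a}\le1\Big\}.
\]
Finally, $\hat\delta_z=(1-|z|^2)^{a/2}\delta_z$ is the functional $f\mapsto\hat f(z)$.

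\section{The sharp bound in complete Pick spaces}\label{sec:pick}

Fix $z_1,\dots,z_N\in X$ and let $K=[k(z_i,z_j)]$. By the definition of $\varepsilon_j$,
\begin{equation}\label{eq:um}
 K\ge\varepsilon_j^2K_{jj}\,e_je_j^*\qquad(1\le j\le N).
\end{equation}
In \cite{CDH}, the Feichtinger conjecture serves to produce a contractive row multiplier whose $j$-th entry is not too small at $z_j$. The next lemma gives the values of such a row explicitly. The symbol $\circ$ between matrices denotes the Schur product.

\begin{lemma}\label{lem:row}
Let $k$ be as in \eqref{eq:cnp} and let $t_1,\dots,t_N>0$. Put $D=\diag(t_j)$, $\Delta=\diag(t_jK_{jj})$ and $H=K(K+\Delta)^{-1}$. Then
\[
 K\ge(HDH^*)\circ K\qquad\text{and}\qquad H_{jj}\ge\frac{\varepsilon_j^2}{\varepsilon_j^2+t_j}.
\]
\end{lemma}

\begin{proof}
Let $Y=H\Delta$, which is the parallel sum of $K$ and $\Delta$ in the sense of Anderson and Duffin \cite{AD}. Completing the square gives
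\begin{equation}\label{eq:parallel}
 \langle Yv,v\rangle=\min_{v_1+v_2=v}\big(\langle Kv_1,v_1\rangle+\langle\Delta v_2,v_2\rangle\big),
\end{equation}
and the minimum is attained at $v_2=H^*v$. In particular $0\le Y\le K$.

Let $A=[\langle b(z_i),b(z_j)\rangle]$. Expanding the $b(z_i)$ in an orthonormal basis, we find diagonal matrices $D_l$ such that $A\circ M=\sum_lD_lMD_l^*$ for every matrix $M$. By \eqref{eq:cnp}, all entries of $K-A\circ K$ equal $1$. Hence
\[
 A\circ K\le K\qquad\text{and}\qquad A\circ\Delta=\Delta-D.
\]
Given $v$, take the optimal decomposition $v=v_1+v_2$, and use $D_l^*v_1+D_l^*v_2$ as a competitor in \eqref{eq:parallel} for $D_l^*v$. Summing over $l$ yields
\[
 \langle(A\circ Y)v,v\rangle
 \le\langle(A\circ K)v_1,v_1\rangle+\langle(A\circ\Delta)v_2,v_2\rangle
 \le\langle Yv,v\rangle-\langle Dv_2,v_2\rangle .
\]
Thus $Y-A\circ Y\ge HDH^*$. Since $(Y-A\circ Y)\circ K=Y\le K$, the Schur product theorem gives the first claim.

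For the second claim, \eqref{eq:um} and \eqref{eq:parallel} with $v=e_j$ show that
\[
 t_jK_{jj}H_{jj}=Y_{jj}\ge K_{jj}\min_{c\in\mathbb C}\big(\varepsilon_j^2|c|^2+t_j|1-c|^2\big)
 =K_{jj}\frac{\varepsilon_j^2t_j}{\varepsilon_j^2+t_j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pick}]
Let $E_j=\diag(H_{1j},\dots,H_{Nj})$. By Lemma \ref{lem:row} and \eqref{eq:um},
\[
 K\ge\sum_jt_jE_jKE_j^*\ge\sum_jt_jH_{jj}^2\,\varepsilon_j^2K_{jj}\,e_je_j^* .
\]
Choose $t_j=\varepsilon_j^2$ if $\varepsilon_j>0$, and $t_j=1$ otherwise. Then $K\ge\frac14\diag(\varepsilon_j^4K_{jj})$, which is \eqref{eq:main}.

For the converse, fix $r\in(\varepsilon^2,1)$ with $r^2<c\,\varepsilon^4$. Let $N$ be even, and let $v_1,\dots,v_N\in\mathbb R^{N-1}$ be unit vectors with $\langle v_i,v_j\rangle=-1/(N-1)$ for $i\ne j$. Put $s_j=(-1)^j$, $z_j=s_j\sqrt r\,v_j$ and $t=r/(N-1)$. For $i\ne j$, the Drury--Arveson kernel satisfies $k(z_i,z_j)=(1-ts_is_j)/(1-t^2)$. With $\mathbf 1=(1,\dots,1)^T$, the Gramian is therefore
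\[
 G=\frac{r+t}{1+t}\,I+\frac{1-r}{1-t^2}\big(\mathbf 1\mathbf 1^T-t\,ss^T\big).
\]
The vectors $\mathbf 1$ and $s$ are orthogonal eigenvectors. As $N\to\infty$, their eigenvalues tend to $\infty$ and to $r-(1-r)r=r^2$, respectively, while the other $N-2$ eigenvalues tend to $r$. The three spectral projections have constant diagonal, so
\[
 \varepsilon_j^{-2}=(G^{-1})_{jj}=\tfrac1N\operatorname{tr}G^{-1}\longrightarrow 1/r .
\]
For large $N$, the set is thus $\varepsilon$-strongly separated, and $\gamma(Z)<c\,\varepsilon^4$.
\end{proof}

The dimension in this example grows as $\varepsilon\to0$, and the two bounds differ by a constant factor. This leaves the following.

\begin{question}
What is the best constant in \eqref{eq:main}? What is the best power of $\varepsilon$ in $H^2_d$ for fixed $d\ge2$?
\end{question}

\section{Hardy and Bergman spaces}\label{sec:hardy}

Let $a\ge d$, let $Z$ be dual bounded in $X^p$, and let $q$ be the exponent conjugate to $p$. In this section constants may depend on $a$, $d$, $p$ and $Z$.

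First, $\mu$ is a Carleson measure, that is,
\begin{equation}\label{eq:carleson}
 \mu(B(z,r))\le Cr^a\qquad(z\in\overline{\B}_d,\ r>0).
\end{equation}
For $a=d$, the fact that dual boundedness in $H^p(\B_d)$ implies \eqref{eq:carleson} is a known consequence of a theorem of Thomas \cite{Thomas}; see \cite[Sections 2 and 6]{Amar08}. For $a>d$, moving $z_n$ to the origin turns $g_n$ into a function of bounded norm with value $1$ at $0$. Such a function has no zeros in a fixed neighborhood of $0$. So $Z$ is separated in the Bergman metric, which implies \eqref{eq:carleson}.

For every $1<r<\infty$, condition \eqref{eq:carleson} gives a bounded embedding $X^r\subset L^r(\mu)$, and the Szeg\H{o} or Bergman projection $\Pi$ maps $L^r(m)$ boundedly onto $X^r$; see \cite[Chapters 2, 4 and 5]{Zhu}. The adjoint of $\phi\mapsto(\Pi\phi)|_Z$ is given on finitely supported sequences by
\[
 Sx=\sum_nx_n\mu_n\,k(\cdot,z_n).
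\]
Hence $S:L^r(\mu)\to L^r(m)$ is bounded for all $1<r<\infty$. Let
\[
 c(r)=\inf\{\|Sx\|_r:\ x\text{ finitely supported},\ \|x\|_{L^r(\mu)}=1\}.
\]
We must show that $c(q)>0$. For $a=d$, Amar's theorem gives $c(r)>0$ for $r>q$. Like him, we multiply the dual system by powers of the kernel. What matters here is the rate at which the resulting bound degenerates.

\begin{lemma}\label{lem:rate}
There is $c_0>0$ such that $c(r)\ge c_0(r-q)^{1/q}$ for $q<r\le q+1$.
\end{lemma}

\begin{proof}
For $\phi\ge0$ let $\mathcal B\phi(z)=(1-|z|^2)^a\int|k(w,z)|^2\phi(w)\,dm(w)$. Then $\mathcal B1=1$. A dyadic decomposition, with $h=1-|z|^2$, gives
\[
 \mathcal B\phi(z)\le C\sum_{l\ge0}2^{-la}(2^lh)^{-a}\int_{B(z,2^lh)}\phi\,dm .
\]
So if $\mathcal B\phi(z_n)>t$, there is $r_n>0$ with $t\,r_n^a\le C\int_{B(z_n,r_n)}\phi\,dm$. Given finitely many such points, the Vitali argument selects disjoint sets $B(z_n,r_n)$ such that the sets $B(z_n,4r_n)$ cover all of the points. By \eqref{eq:carleson}, it follows that $\mu(\mathcal B\phi>t)\le Ct^{-1}\int\phi\,dm$. Marcinkiewicz interpolation now gives
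\begin{equation}\label{eq:berezin}
 \int(\mathcal B\phi)^s\,d\mu\le\frac C{s-1}\int\phi^s\,dm\qquad(1<s\le2).
\end{equation}

Let $h_n=(\mu_nk(\cdot,z_n))^{2/q}$. Then $g_nh_n\in X^p$ and $(g_nh_n)(z_j)=\delta_{nj}$. By the reproducing property and H\"older's inequality,
\[
 \mu_n|x_n|=\Big|\int g_nh_n\overline{Sx}\,dm\Big|
 \le C\mu_n^{1/p}\big(\mu_n\,\mathcal B(|Sx|^q)(z_n)\big)^{1/q}.
\]
Thus $|x_n|^q\le C\,\mathcal B(|Sx|^q)(z_n)$. Taking $s=r/q$ in \eqref{eq:berezin}, we obtain $\|x\|_r^r\le C(r-q)^{-1}\|Sx\|_r^r$. Finally, $(r-q)^{1/r}\ge(r-q)^{1/q}$.
\end{proof}

The next lemma is a special case of Shneiberg's stability theorem \cite{Shneiberg}. We include its proof because the linear dependence on $r-q$ is essential.

\begin{lemma}\label{lem:shneiberg}
For $r$ near $q$, we have $c(r)\le c(q)+C|r-q|$.
\end{lemma}

\begin{proof}
Let $x$ be finitely supported with $\|x\|_q=1$, and let $y$ be a simple function with $\|y\|_{L^{r'}(m)}=1$. Put
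\[
 x_\zeta=\sgn(x)|x|^{q\zeta},\qquad y_\zeta=\sgn(y)|y|^{r'(1-\zeta)},\qquad
 \Psi(\zeta)=\int(Sx_\zeta)\,y_\zeta\,dm .
\]
If $\Re\zeta=1/s\in(0,1)$, then $\|x_\zeta\|_s=\|y_\zeta\|_{s'}=1$. By the Riesz--Thorin theorem, the entire function $\Psi$ is therefore bounded on a fixed strip around $\Re\zeta=1/q$, uniformly in $x$, $y$ and $r$. Cauchy's estimate gives
\[
 |\Psi(1/r)|\le|\Psi(1/q)|+C|r-q|\le\|Sx\|_q+C|r-q|.
\]
The supremum of the left side over $y$ is $\|Sx_{1/r}\|_r\ge c(r)$. Now take the infimum over $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hardy}]
For $r$ slightly larger than $q$, the two lemmas give
\[
 c(q)\ge c_0(r-q)^{1/q}-C(r-q).
\]
Since $q>1$, the right side is positive when $r-q$ is small. Hence the adjoint of the bounded operator $L^p(m)\to L^p(\mu)$, $\phi\mapsto(\Pi\phi)|_Z$, is bounded below, and the operator is surjective.
\end{proof}

\section{Dual systems and measures on the sphere}\label{sec:measure}

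Throughout this section, $a>1$ and $\beta=(a-1)/2$. Unmarked norms of functions are taken in $\cH_a(\B_2)$, and constants $C$ depend only on $a$.

We will construct a measure $\lambda$ of bounded mass on the sphere which, as a functional, is close to $\delta_0+\sum_{z\in Z}x_z\hat\delta_z$ with $\|x\|$ very large, although $Z$ has a dual system that is bounded both in norm and in $L^2(|\lambda|)$. The idea is to represent $\delta_0$ by a positive measure on a curve on which the dual system vanishes, to move this measure slightly off the curve, and to iterate.

We begin with the curve. The lacunary product below is of the type used by Horowitz \cite{Horowitz} to study zero sets of Bergman spaces.

\begin{lemma}\label{lem:curve}
There are $\theta,C>0$ and arbitrarily large integers $M$ with the following property. Let $b=M^\beta$ and $Q(u)=1-bu^M$. There is a polynomial $P$ with $P(0)\ne0$ such that
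\[
 g(u,y)=uQ(u)-yP(u)
\]
satisfies $\|g\|\le C$, and there is a positive measure $\rho$ with compact support in $\{g=0\}\cap\B_2$ such that
\[
 F(0)=\frac\theta M\sum_{Q(w)=0}F(w,0)+\int F\,d\rho
\]
for all holomorphic functions $F$ on $\B_2$.
\end{lemma}

\begin{proof}
Fix an integer $R\ge2$ so large that $q=8\sqrt R$ satisfies $1+q^2<R^a$ and $4q\le2^R$. Put $v_j(u)=qu^{R^j}$. For $|u|<1$ and $j<n$,
\begin{equation}\label{eq:order}
 |v_n(u)|\ge\tfrac14\quad\Longrightarrow\quad|v_j(u)|\ge q(4q)^{-1/R}\ge q/2>4 .
\end{equation}
For each large $m$, choose $M$ such that
\[
 A:=\{\tfrac12\le b|u|^M\le2\}\subset\{\tfrac14\le|v_m|\le\tfrac12\}.
\]
To see that this is possible, use the variable $\log(1/|u|)$. The two annuli become the intervals $M^{-1}[\beta\log M-\log2,\beta\log M+\log2]$ and $R^{-m}[\log2q,\log4q]$. The endpoints of the second have a fixed ratio. The first tends to $0$ as $M\to\infty$, while the ratio of its endpoints and the ratio of consecutive midpoints tend to $1$. Note that $M\to\infty$ as $m\to\infty$.

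Define $P=100\sqrt R\,\prod_{j=0}^{m-1}(1-v_j)$. The monomials in the expansion of this product are distinct. Grouping them by the largest index $j$ that occurs and using \eqref{eq:monomials}, we get
\[
 \|g\|^2\lesssim1+b^2M^{1-a}+\sum_{j\ge0}(1+q^2)^jR^{-aj}\le C.
\]

\emph{Step 1: a compact part of the curve.}
Let $D_j=\{e^\xi:|\xi|<2^{-j-1}\}$, which is contained in $\{\frac12<|v|<2\}$, and let
\[
 \Omega=\{u:\ b|u|^M\le2\ \text{ and }\ v_j(u)\notin D_j\text{ for }0\le j<m\}.
\]
This compact set contains $0$, and it contains $A$ by \eqref{eq:order}. We claim that $P\ne0$ on $\Omega$ and that
\[
 V=\{(u,uQ(u)/P(u)):u\in\Omega\}\subset\B_2 .
\]
Let $u\in\Omega$, and let $n\ge0$ be minimal with $|v_{n+1}(u)|\le\frac12$. Then $n<m$. For $j<n$, \eqref{eq:order} gives $|1-v_j|\ge q/4=2\sqrt R$. Since $v_n\notin D_n$, we have $|1-v_n|\ge2^{-n-2}$. For $j>n$ we have $|v_j|\le2^{n-j}$, so the product of the remaining factors has modulus at least $\prod_{l\ge1}(1-2^{-l})\ge\frac14$. Hence $|P(u)|\ge6R^{(n+1)/2}$. As $|uQ(u)|\le3$,
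\[
 \Big|\frac{uQ(u)}{P(u)}\Big|^2\le\tfrac14R^{-n-1}<R^{-n-1}\big(1-|u|^{R^{n+1}}\big)\le1-|u|^2,
\]
which proves the claim.

\emph{Step 2: a Harnack inequality.}
Let $F$ be holomorphic on $\B_2$ with $\Re F\ge0$ on $V$. We show that
\begin{equation}\label{eq:harnack}
 \frac1M\sum_{Q(w)=0}\Re F(w,0)\le C\,\Re F(0).
\end{equation}
The function $H(u)=F(u,uQ(u)/P(u))$ is holomorphic near $\Omega$. For $j<m$, let $I_j$ be the mean of $\Re H$ over the circle $|v_j|=\frac12$, and let $I_m$ be its mean over the circle $b|u|^M=1$. By \eqref{eq:order}, the annuli $\{\frac14\le|v_j|\le4\}$ are disjoint and move outward as $j$ increases. Cauchy's theorem therefore shows that $I_0=\Re F(0)$ and that the mean of $\Re H$ over $|v_j|=2$ equals $I_{j+1}$.

Fix $j<m$, and let $H_j(v)$ be the average of $H$ over the fiber $v_j^{-1}(v)$. This function is holomorphic, with nonnegative real part, on $\{\frac14\le|v|\le4\}\setminus D_j$. Put $t=2^{-j-1}$ and expand
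\[
 H_j(e^\xi)=\sum_{l\in\mathbb Z}c_l\xi^l\qquad(t\le|\xi|\le1).
\]
Integrating $H_j(v)\,dv/v$ over the boundary of $\{\frac12\le|v|\le2\}\setminus D_j$ gives $I_{j+1}-I_j=\Re c_{-1}$. The first Fourier coefficient of a nonnegative function is bounded by its mean, so
\[
 |c_1t+\overline{c_{-1}}/t|\le2\Re c_0\qquad\text{and}\qquad|c_1+\overline{c_{-1}}|\le2\Re c_0 .
\]
Eliminating $c_1$ yields $|c_{-1}|\le\frac{2t}{1-t}\Re c_0\le4t\Re c_0$. Moreover, $\Re c_0\le CI_j$ by Harnack's inequality in the fixed domain $\{\frac14<|v|<4\}\setminus\overline{D_0}$. Thus $I_{j+1}\le(1+C2^{-j})I_j$, and so $I_m\le C\Re F(0)$.

Finally, average $H$ over the fibers of $u\mapsto bu^M$ and apply Harnack's inequality in $\{\frac12<|v|<2\}$. This bounds the left side of \eqref{eq:harnack} by $CI_m$, and \eqref{eq:harnack} follows.

\emph{Step 3: the measure.}
Let $1/\theta$ be the constant in \eqref{eq:harnack}. The functional
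\[
 \Re F|_V\mapsto\Re F(0)-\frac\theta M\sum_{Q(w)=0}\Re F(w,0)
\]
is positive on a subspace of $C_{\mathbb R}(V)$ that contains the constants. It therefore extends to a positive measure $\rho$ on $V$. Applying this to $F$ and $iF$ finishes the proof.
\end{proof}

Let $\Gamma=\{(z,0):|z|=1\}$, and let $\sigma$ be normalized arc length on $\Gamma$. As a functional on $\cO$, it equals $\delta_0$. Put $Z_N=\{(z,0):z^N=\frac12\}$. The next lemma is the basic step of the iteration.

\begin{lemma}\label{lem:circle}
There is $C_0\ge1$, depending only on $a$, with the following property. Let $\tau,\eta>0$. For all large $N$, there are a vector $x\in\ell^2(Z_N)$ with $\|x\|=\tau$, a complex measure $\lambda_N$ on $\partial\B_2$, and a linear map $S_N:\ell^2(Z_N)\to\cO$ with $\widehat{S_Nc}=c$ on $Z_N$, such that:
\begin{enumerate}[label=\normalfont(\alph*)]
\item $\|\lambda_N-\sigma-\sum_{z\in Z_N}x_z\hat\delta_z\|_*\le\eta$;
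\item $\|S_Nc\|\le C_0\|c\|$ and $\|S_Nc\|_{L^2(|\lambda_N|)}\le C_0\tau\|c\|$;
\item $S_Nc\to0$ as $N\to\infty$, uniformly for $\|c\|\le1$ and uniformly on compact subsets of $\overline{\B}_2\setminus\Gamma$;
\item $|\lambda_N|\to\sigma$ weak-$*$, and each neighborhood of $\Gamma$ contains the support of $\lambda_N$ for large $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $M,b,Q,P,g,\rho$ from Lemma \ref{lem:curve}. The integer $M$ will be large in terms of $\tau/\eta$, but independent of $N$. In particular, we assume that $b\ge8$, that $Q(\frac12)\ge\frac12$, and that the zeros $w$ of $Q$ satisfy $|w|\ge\frac34$. Then $|Q'(w)|=M/|w|\simeq M$.

\emph{Step 1: moving the measure off the curve.}
Let $\phi\in\cH_a(\B_1)$. Apply the residue theorem to $\phi(u)Q(u)^{-2}(u-\frac12)^{-1}$ on the circle $|u|=1-1/M$, where $|Q|\ge b/8$. By \eqref{eq:monomials}, the mean of $|\phi|^2$ over this circle is at most $CM^{a-1}\|\phi\|^2=Cb^2\|\phi\|^2$. We obtain numbers $\alpha_w,\xi_w$, independent of $\phi$, with
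\begin{equation}\label{eq:hermite}
 \Big|\phi(\tfrac12)-\sum_{Q(w)=0}\Big(\alpha_w\phi(w)+\frac\theta M\xi_w\phi'(w)\Big)\Big|\le\frac Cb\|\phi\|.
\end{equation}
Here $\frac\theta M\xi_w=-Q(\frac12)^2Q'(w)^{-2}(w-\frac12)^{-1}$, so $|\xi_w|\le C/M$. For small $s>0$ define
\[
 \pi_s=\rho+\sum_{Q(w)=0}\Big(s\alpha_w\delta_{(w,0)}+\frac\theta M\delta_{(w+s\xi_w,0)}\Big).
\]
As $s\to0$, both $\|\pi_s\|$ and $\int1\,d\pi_s$ tend to $1$. Suppose that $s$ is small in terms of $M$. Since $|\xi_wQ'(w)|\le C$, we have $|g|\le C's$ on the support of $\pi_s$, where $C'$ depends only on $a$. By Lemma \ref{lem:curve}, Taylor's formula and \eqref{eq:hermite},
\begin{equation}\label{eq:pis}
 \Big|\int F\,d\pi_s-F(0)-sF(\tfrac12,0)\Big|\le\frac{Cs}b\,\|F(\cdot,0)\|
\end{equation}
for all holomorphic $F$ on $\B_2$.

\emph{Step 2: passing to the sphere.}
Let $t=1-2^{-2/N}\simeq1/N$, and choose
\[
 s=\tau N^{1/2}t^{a/2}\simeq\tau N^{-\beta},
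\]
which tends to $0$. Put $g_N(z,y)=g(z^N,\sqrt Ny)$ and $E_N=\{\zeta\in\partial\B_2:|g_N(\zeta)|\le C's\}$. For $f\in\cO$, define
\[
 F(u,y)=\frac1N\sum_{z^N=u}f(z,y/\sqrt N),
\]
counting roots with multiplicity. Since $1-|z|^{2N}\le N(1-|z|^2)$, the points on the right lie in $\B_2$ whenever $(u,y)$ does, and $F$ is holomorphic on $\B_2$. The maximum principle on the level curves of $g_N$ shows that $|F|\le\max_{E_N}|f|$ on the support of $\pi_s$. By the Hahn--Banach theorem, there is a measure $\lambda_N$ on $E_N$ with
\[
 \|\lambda_N\|\le\|\pi_s\|\qquad\text{and}\qquad\int f\,d\lambda_N=\int F\,d\pi_s\quad(f\in\cO).
\]
After averaging, we may assume that $\lambda_N$, and hence $|\lambda_N|$, is invariant under $(z,y)\mapsto(e^{2\pi i/N}z,y)$.

Let $x_z=\tau N^{-1/2}$ for $z\in Z_N$. Then $F(0)=f(0)$ and $sF(\frac12,0)=\sum_zx_z\hat f(z)$. By \eqref{eq:monomials}, $\|F(\cdot,0)\|\le CN^\beta\|f\|$. So \eqref{eq:pis} bounds the norm in (a) by $C\tau/b$, which is at most $\eta$ if $M$ was chosen large enough.

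Since $P(0)\ne0$, we have $|g_N|\to\infty$ uniformly on compact subsets of $\partial\B_2\setminus\Gamma$. This gives the assertion about supports in (d). Also $\|\lambda_N\|\to1$, and invariance gives $\int z^j\,d|\lambda_N|=0$ for $0<j<N$. Hence $\sigma$ is the only weak-$*$ cluster point of $(|\lambda_N|)$, which proves (d).

\emph{Step 3: the interpolation operator.}
For $c\in\ell^2(Z_N)$, let $h(z)=\sum_{j<N}h_jz^j$ be the polynomial that equals $c$ on $Z_N$. The discrete Parseval identity gives $\sum_j|h_j|^2\le4\|c\|^2/N$. Define
\[
 (S_Nc)(z,y)=\frac{2t^{-a/2}}{g(\frac12,0)}\,z^Nh(z)\,g_N(z,y),
\]
and note that $g(\frac12,0)\ge\frac14$. Then $\widehat{S_Nc}=c$ on $Z_N$, and (c) holds because of the factor $z^N$.

Write $g=\sum g_{nl}u^ny^l$, where $l\in\{0,1\}$. The monomials $z^{(n+1)N+j}y^l$ with $0\le j<N$ are distinct, so \eqref{eq:monomials} gives
\[
 \|S_Nc\|^2\lesssim N^a\,\frac{\|c\|^2}N\sum_{n,l}|g_{nl}|^2N^l\big((n+1)N\big)^{1-a-l}\lesssim\|c\|^2\|g\|^2 .
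\]
For $|z|\le1$, the average of $|h|^2$ over the points $e^{2\pi ij/N}z$ is at most $\sum_j|h_j|^2$. Since $|\lambda_N|$ is invariant and supported on $E_N$,
\[
 \int|S_Nc|^2\,d|\lambda_N|\lesssim t^{-a}s^2\,\frac{\|c\|^2}N=\tau^2\|c\|^2 .
\]
This proves (b).
\end{proof}

\begin{definition}\label{def:admissible}
Let $C_1=2C_0$. A triple $(Z,x,\lambda)$, consisting of a finite set $Z\subset\B_2$, a vector $x\in\ell^2(Z)$ and a complex measure $\lambda$ on $\partial\B_2$, is \emph{admissible} if
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\frac12<\|\lambda\|<2$;
\item $\|\lambda-\delta_0-\sum_{z\in Z}x_z\hat\delta_z\|_*<1$;
\item $Z$ has a dual system $(g_z)$ in $\cO$ with $\|g_z\|<C_1$ and $\|g_z\|_{L^2(|\lambda|)}<C_1$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:triples}
There are admissible triples with $\|x\|$ arbitrarily large.
\end{proposition}

\begin{proof}
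The triple $(\emptyset,0,\sigma)$ is admissible. Starting from any admissible triple, we produce another in which $\|x\|^2$ is larger by at least $\frac12$. Conditions (i)--(iii) consist of finitely many strict inequalities, so they survive sufficiently small errors.

\emph{Step 1: replacing $\lambda$ by circles.}
For $w\in\B_2\setminus\{0\}$, let $\Gamma_w=\{\zeta\in\partial\B_2:\zeta-w\perp w\}$. This is a circle with center $w$ and radius $(1-|w|^2)^{1/2}$ in a complex line. Its normalized arc length $\sigma_w$ equals $\delta_w$ as a functional on $\cO$. We claim that $\lambda$ may be replaced by a finite sum $\sum_ic_i\sigma_{w_i}$ over pairwise disjoint circles.

By (ii), $\int f\,d\lambda=\langle f,v\rangle$ for some $v\in\cH_a(\B_2)$. The dilations of $v$ converge to $v$ in norm, so the functionals $f\mapsto\int f(r\zeta)\,d\lambda(\zeta)$ converge to $\lambda$ in $\|\cdot\|_*$ as $r\to1$. Fix $r$ close to $1$. Next take a finite Borel partition $(E_i)$ of the sphere into sets of small diameter, such that the numbers $c_i=\lambda(E_i)$ satisfy $\sum_i|c_i|>\frac12$. Choose $w_i$ close to $rE_i$.

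The measure $\sum_ic_i\sigma_{w_i}$ satisfies (ii), because $w\mapsto\delta_w$ is continuous in $\|\cdot\|_*$. It satisfies (iii), because the $g_z$ are uniformly continuous and all points of $\Gamma_{w_i}$ are close to all points of $E_i$.

For fixed $\zeta$, the points $w$ with $\zeta\in\Gamma_w$ lie on the $2$-sphere $\langle\zeta,w\rangle=|w|^2$. Letting $\zeta$ run over a given circle, we see that the set of $w$ for which $\Gamma_w$ meets this circle has measure zero in $\mathbb C^2$. So the $w_i$ can be chosen successively to make the circles disjoint. Then (i) holds as well, and the claim is proved.

\emph{Step 2: modifying one circle.}
Suppose that $(Z,x,\lambda)$ is admissible and that $\lambda=c\,\sigma_w+\lambda'$, where $c\ne0$ and the support of $\lambda'$ is disjoint from $\Gamma_w$. Let $\varphi$ be an automorphism with $\varphi(0)=w$ that maps the disc $\{y=0\}$ affinely onto the disc bounded by $\Gamma_w$. Let $U$ and $J$ be as in \eqref{eq:unitary}. On $\{y=0\}$, the function $J$ is equal to the constant $J_0=(1-|w|^2)^{a/2}$.

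Apply Lemma \ref{lem:circle} with $\tau=J_0|c|^{-1/2}$ and a small $\eta$, and call the resulting vector $x'$. Enlarge $Z$ by the points $\varphi(z)$, $z\in Z_N$, with coefficients $(c/J_0)x'_z$. These points are new for large $N$, and $\|x\|^2$ increases by exactly $|c|$. Replace $c\,\sigma_w$ by the measure $\tilde\lambda_N$ given by
\[
 \int f\,d\tilde\lambda_N=\frac c{J_0}\int J\cdot(f\circ\varphi)\,d\lambda_N .
\]
By (a) and \eqref{eq:unitary}, the norm in (ii) changes by at most $|c|\eta/J_0$. Fix $\eta$ so small that (ii) persists, and let $N\to\infty$. By (d), $|\tilde\lambda_N|\to|c|\sigma_w$ weak-$*$, and the supports shrink to $\Gamma_w$. Hence (i) persists, as do the bounds in (iii) for the old functions $g_z$.

For $e\in\ell^2(Z_N)$, part (b) gives $\|U^{-1}S_Ne\|\le C_0\|e\|$ and
\[
 \int|U^{-1}S_Ne|^2\,d|\tilde\lambda_N|=\frac{|c|}{J_0}\int\frac{|S_Ne|^2}{|J|}\,d|\lambda_N|\le(1+o(1))\,C_0^2\|e\|^2 .
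\]
By (c), $U^{-1}S_Ne$ is $o(\|e\|)$ on $Z$ and on the support of $\lambda'$. Since the old $g_z$ are bounded and $a>1$,
\[
 \sum_{\zeta\in\varphi(Z_N)}|\hat g_z(\zeta)|^2=O(N^{1-a})\to0 .
\]
Define $S$ on $\ell^2(Z\cup\varphi(Z_N))$ by $Se_z=g_z$ for $z\in Z$ and $Se_{\varphi(z)}=U^{-1}S_Ne_z$ for $z\in Z_N$. We have shown that $\|TS-I\|\to0$, and that $S$ is bounded uniformly in $N$ as a map into $\cH_a(\B_2)$ and into $L^2(|\lambda'+\tilde\lambda_N|)$. By \eqref{eq:correct} and $C_0<C_1$, condition (iii) holds for large $N$.

\emph{Step 3: modifying all circles.}
Apply Step 2 to the circles from Step 1, one after another. This is possible because each new measure can be supported in a neighborhood of its circle that avoids the other circles. Altogether, $\|x\|^2$ increases by $\sum_i|c_i|>\frac12$.
\end{proof}

\section{Uniformly minimal sequences that are not simply interpolating}\label{sec:counter}

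Now let $1<a<d<\infty$. The inequality $a<d$ allows us to imitate a measure on the sphere by a sparse set of points. We first record that such sets admit interpolation by functions of high order.

\begin{lemma}\label{lem:net}
There are constants $R_0$ and $C_2$, depending only on $a$ and $d$, such that the following holds for every $n_0$ and all sufficiently small $h>0$. Let $\cN\subset\partial\B_d$ satisfy $|1-\langle\zeta,\zeta'\rangle|\ge R_0h$ for distinct $\zeta,\zeta'\in\cN$, and let $W=\sqrt{1-h}\,\cN$. Then there is a linear map $S_W:\ell^2(W)\to\cH_a(\B_d)$ of norm at most $C_2$ such that $\widehat{S_Wc}=c$ on $W$, and $S_Wc$ vanishes to order at least $n_0$ at the origin.
\end{lemma}

\begin{proof}
Let $G^{(t)}$ be the Gramian of $W$ in $\cH_t(\B_d)$. Its off-diagonal entries are at most $(2h/|1-\langle\zeta,\zeta'\rangle|)^t$ in modulus. Each set $B(\zeta,2^lR_0h)$ contains at most $C2^{ld}$ points of $\cN$. By Schur's test, we may fix $R_0$ so that $\frac12I\le G^{(t)}\le\frac32I$ for $t=d+1$ and $t=d+2$.

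Expand $G^{(t)}=\sum_nc_n(t)h^tA_n$, where $A_n=[\langle w,w'\rangle^n]_{w,w'\in W}\ge0$ and $c_n(t)\simeq(n+1)^{t-1}$. Distinguishing whether $(n+1)h$ is large or bounded, we see that
\[
 c_n(d+1)h^{d+1}\le\tfrac16c_n(d+2)h^{d+2}+Cc_n(a)h^a .
\]
Since $\#W=O(h^{-d})$, the terms of $G^{(d+1)}$ with $n<n_0$ have norm $O(h)$. Therefore
\[
 \tfrac12I\le O(h)I+\tfrac14I+C\sum_{n\ge n_0}c_n(a)h^aA_n .
\]
The last sum is the Gramian of the projections of the $\kappa_w$ onto the functions vanishing to order at least $n_0$. For small $h$ it is bounded below by $1/(8C)$, so minimal norm interpolation in this subspace defines $S_W$.
\end{proof}

\begin{proposition}\label{prop:finite}
There is $\varepsilon>0$ such that $\cH_a(\B_d)$ has finite $\varepsilon$-uniformly minimal sets with $\gamma$ arbitrarily small.
\end{proposition}

\begin{proof}
Let $(Z,x,\lambda)$ be admissible, with dual system $(g_z)$. Embed $\B_2$ into $\B_d$ as a coordinate slice. Restriction to the slice is contractive, and functions of two variables keep their norm, so (i)--(iii) remain true in $\cH_a(\B_d)$.

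Average $\lambda$ over the unitary group against a continuous probability density supported near the identity. The group acts strongly continuously on $\cH_a(\B_d)$, and the $g_z$ are uniformly continuous. So (ii), (iii) and the bound $\|\lambda\|<2$ are preserved. We may thus assume that $\lambda$ has a bounded density with respect to surface measure.

For small $h>0$, let $\cN$ be a maximal set as in Lemma \ref{lem:net}. Partition the sphere into Borel sets $E_\zeta\subset B(\zeta,R_0h)$, $\zeta\in\cN$. Put $w_\zeta=\sqrt{1-h}\,\zeta$ and $\lambda_h=\sum_\zeta\lambda(E_\zeta)\delta_{w_\zeta}$. We claim that
\begin{equation}\label{eq:discretize}
 \|\lambda_h-\lambda\|_*\to0\qquad(h\to0).
\end{equation}
Indeed, write $w(\xi)=w_\zeta$ for $\xi\in E_\zeta$. Then
\[
 \|\lambda_h\|_*^2=\iint k(w(\xi),w(\xi'))\,d\lambda(\xi)\,d\overline\lambda(\xi').
\]
Since $|1-\langle w(\xi),w(\xi')\rangle|\ge h$, the triangle inequality bounds the integrand by $C|1-\langle\xi,\xi'\rangle|^{-a}$, which is integrable because $a<d$. By dominated convergence, $\|\lambda_h\|_*^2\to\iint k\,d\lambda\,d\overline\lambda$. The same argument with dilations identifies this limit as $\|\lambda\|_*^2$. As $\lambda_h\to\lambda$ on polynomials, \eqref{eq:discretize} follows.

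For small $h$, we have $p_\zeta:=h^{-a}|\lambda(E_\zeta)|=O(h^{d-a})\le1$. Form a random set $W$ by selecting each $w_\zeta$ independently with probability $p_\zeta$, and let
\[
 \nu=\sum_{w_\zeta\in W}h^a\sgn(\lambda(E_\zeta))\,\delta_{w_\zeta}.
\]
Then $\mathbb E\nu=\lambda_h$ and $\mathbb E\|\nu-\lambda_h\|_*^2\le\sum_\zeta p_\zeta h^{2a}h^{-a}\le2$. For each $z\in Z$, the random variable $\sum_{w\in W}|\hat g_z(w)|^2$ has mean at most $\int|g_z|^2d|\lambda|+o(1)$ and variance $O(h^a)$. By Chebyshev's inequality and \eqref{eq:discretize}, for every small $h$ there is a choice of $W$, disjoint from $Z$, with
\[
 \|\nu-\lambda\|_*\le3\qquad\text{and}\qquad\|\hat g_z|_W\|_{\ell^2}\le C_1\quad(z\in Z).
\]
Together with (ii), this gives $\|\sum_{z\in Z}x_z\hat\delta_z-\nu\|_*\le5$. Since $\nu$ is a linear combination of the $\hat\delta_w$ with $w\in W$, we conclude that
\[
 \gamma(Z\cup W)\le25/\|x\|^2 .
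\]

It remains to check uniform minimality. Define $S$ on $\ell^2(Z\cup W)$ by $S=S_W$ on $\ell^2(W)$ and
\[
 Se_z=g_z-S_W(\hat g_z|_W)\qquad(z\in Z).
\]
Then $\|Se_z\|\le C_3:=C_1(1+C_2)$ for all $z\in Z\cup W$, and $\|S\|$ is bounded independently of $n_0$ and $h$. The operator $TS-I$ only involves the values on the fixed finite set $Z$ of functions in the range of $S_W$. Its norm therefore tends to $0$ as $n_0\to\infty$, uniformly in $h$. Choose $n_0$ large and then $h$ small. By \eqref{eq:correct}, $Z\cup W$ has a dual system of norm at most $2C_3$. The result follows from Proposition \ref{prop:triples}, with $\varepsilon=1/(2C_3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
The case $a\le1$ follows from Theorem \ref{thm:pick}, and the case $a\ge d$ from Theorem \ref{thm:hardy} with $p=2$.

Let $1<a<d$. Both (UM) and (SI) depend only on the Gramian, so by passing to a slice we may assume that $d<\infty$. Proposition \ref{prop:finite} gives finite $\varepsilon$-uniformly minimal sets $Y_n$, $n\ge1$, with $0<\gamma_n:=\gamma(Y_n)\to0$. We combine them by means of automorphisms, as in \cite[Lemma 5.3]{CDH}.

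By \eqref{eq:unitary}, an automorphism changes a Gramian only by conjugation with a diagonal unitary. Any finite set can be moved arbitrarily close to the sphere, and $\langle\kappa_z,\kappa_w\rangle\to0$ as $|z|\to1$ for fixed $w$. Moving the sets successively, we may thus assume that they are disjoint and that the blocks of the Gramian $G$ of $Y=\bigcup_nY_n$ satisfy
\[
 \|G_{nl}\|\le2^{-n-l-1}\sqrt{\gamma_n\gamma_l}\qquad(n\ne l).
\]
By the Cauchy--Schwarz inequality, $G\ge\frac12\bigoplus_nG_{nn}$ on finitely supported vectors. Hence $Y$ is $(\varepsilon/\sqrt2)$-uniformly minimal. On the other hand, $\gamma(Y)\le\inf_n\gamma_n=0$, so $Y$ is not simply interpolating.
\end{proof}

\end{document}
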